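\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,natbib}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{assume}{Assumption}
\newtheorem{ex}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{The Price of Simple Contracts under Rich Monitoring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A principal observes $n$ independent signals about a risk-averse agent's action. Frick, Iijima, and Ishii (2023) show that, with finitely many actions, her loss relative to the first-best decays at the same exponential rate under binary and unrestricted contracts. We determine the loss itself, up to a factor $1+o(1)$, for every number of wage levels. The best binary contract is within a constant factor of the optimum, and a fixed number of extra signals makes up the difference. For non-lattice signals, this factor is a ratio of an arithmetic to a geometric mean that does not depend on the monitoring technology, and it is at most $e/2$ under a standard condition on utility. We also find the exact asymptotic loss when actions form a continuum. There, no fixed number of wage levels attains the optimal order $1/n$: each level beyond the second replaces the excess factor by, roughly, the square root of its logarithm.
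\end{abstract}

\section{Introduction}

\subsection{Motivation and Overview}

Many pay schemes use only a few wage levels, whereas the optimal contract in the standard moral hazard model varies finely with the likelihood ratio of the data. How much does a principal give up by keeping the contract simple? \citet[henceforth FII]{FII} study this question for a principal who observes $n$ independent signals about an action chosen from a finite set. Call the excess of her implementation cost over the first-best cost her \emph{loss}. Their main theorem states that the loss is $\exp[-Dn+o(n)]$ under both unrestricted and binary contracts. Here $D$ is the smallest Kullback-Leibler (KL) divergence of a cheaper action's signal distribution from that of the target action.

A common exponent leaves much of the comparison open. The ratio of the two losses could tend to one or to infinity, and contracts with the optimal exponent could differ greatly from one another. In this paper, we compute the loss up to a factor $1+o(1)$.

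Our main result (Theorem~\ref{thm:main}) does so in the model of FII, for contracts with at most $K$ wage levels and every $K\in\{2,3,\dots,\infty\}$. It covers any finite action set, ties between deviations, and discrete as well as continuous signals. The loss has the form
\[
\exp\left[-Dn+\zeta\sqrt n-\tfrac12\ln n+O(1)\right],
\]
and we identify the $O(1)$ term. This is the only term that depends on $K$.

The formula has three implications. First, binary contracts are not asymptotically optimal, but they lose only a bounded factor. If log-likelihood ratios are non-lattice, the factor converges to a number $R>1$ that is independent of the monitoring technology. For CARA utility, and for CRRA utility with coefficient at least $1/2$, we have $R\le e/2\approx1.36$. Second, a binary contract with $n+k$ signals beats every contract with $n$ signals, where $k$ does not grow with $n$. In the non-lattice case the critical value of $k$ is $(\ln R)/D$, so one signal can suffice. FII obtain this comparison with a number of extra signals proportional to $n$. Third, the low wage matters. Contracts that stay away from the wage floor, such as those constructed in the proof of FII's theorem, are worse than the best binary contract by a factor that grows at least exponentially in $\sqrt n$.

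Section~\ref{sec:cont} turns to a continuum of actions, a case that FII leave for future work. Theorem~\ref{thm:cont} again gives the exact asymptotic loss for every $K$. The unrestricted loss is an explicit constant times $1/n$. With $K\ge3$ wage levels, the loss exceeds this by the factor
\[
(\sqrt2-1+o(1))\sqrt{\ln_{K-2}n\,/\ln_{K-1}n},
\]
where $\ln_j$ is the $j$-fold iterated logarithm. Thus a third wage level removes most of the disadvantage of binary contracts, but no fixed number of levels removes all of it.

\subsection{Related Literature}

We build directly on FII. The model is theirs, as are the ideas of viewing the loss as a Jensen gap and of relating it to false negatives in a lenient likelihood-ratio test. Their argument uses large deviation bounds, which do not resolve subexponential factors. The comparison between a simple contract and extra signals is suggested in their paper, by analogy with \citet{BK}.

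The closest subsequent work is \citet{Liu}, who consider a continuous scalar effort and binary signals. They show that the loss is of order $1/\sqrt{n\ln n}$ under binary contracts and of order $1/n$ under linear contracts, that the latter order is optimal, and that Fisher information governs both. For a given target action, Theorem~\ref{thm:cont} supplies the exact constants for binary and unrestricted contracts, and it allows general smooth signal families and multi-dimensional actions. We know of no earlier convergence result that distinguishes the cases $3\le K<\infty$.

Our statistical input for finite action sets is the refinement of Stein's lemma due to \citet{Strassen}; see \citet{Moulin} and \citet{Hayashi} for the constant term, including the lattice case. Lemma~\ref{lem:NP} is a locally uniform version of that result, obtained by the same method. These papers evaluate a single test. A contract with many wage levels combines many tests, whose cutoffs must be chosen jointly.

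Finally, other work explains coarse contracts by changing the model of \citet{Holmstrom}, for example through loss aversion \citep{HMW} or costly monitoring \citep{GS,LY}. We keep the standard model and measure the cost of coarseness in it.

\section{Model}

\noindent{\bf Environment.} An agent (``he'') privately chooses an action $a\in A$. A principal (``she'') observes $x^n=(x_1,\dots,x_n)$, drawn i.i.d.\ from a distribution $\mu_a$ on a Borel subset $X$ of a Euclidean space. She wishes to implement a given action $a^*$. We write $\Prob_a,\E_a$ for probability and expectation under $a$, and $\Prob_*,\E_*$ when $a=a^*$. Let $\ell_a:=\ln\frac{d\mu_{a^*}}{d\mu_a}$.

\medskip
\noindent{\bf Payoffs.} The principal is risk-neutral. The agent receives $u(w)-c(a)$ from wage $w$ and action $a$, and has outside option $0$. Wages are bounded below by $\underline w$, which excludes the unbounded punishments of \citet{Mirrlees}. Let $h:=u^{-1}$, $c^*:=c(a^*)$, and $\Delta_a:=c^*-c(a)$.

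\begin{assume}\label{as:u}
The function $u$ is $C^2$ with $u'>0$ and $u''<0$ on $[\underline w,\infty)$, and $c(A)$ lies in the interior of $u([\underline w,\infty))$.
\end{assume}

Until Section~\ref{sec:cont}, we also impose the following.

\begin{assume}\label{as:fin}
The set $A$ is finite, $\Delta_a\ne0$ for $a\ne a^*$, and $A^-:=\{a:\Delta_a>0\}$ is nonempty. The distributions $\mu_a$ are distinct and mutually absolutely continuous, and $\int|\ell_a|^3d\mu_a<\infty$ for $a\in A^-$.
\end{assume}

Both assumptions are implied by those of FII, who require all exponential moments of $\ell_a$.

\medskip
\noindent{\bf Second-best problem.} A contract is a measurable utility payment $v:X^n\to u([\underline w,\infty))$. It is \emph{feasible} if
\begin{align}
\E_*[v]-c^*&\ge \E_a[v]-c(a)\quad\text{for all }a\in A,\tag{IC}\\
\E_*[v]-c^*&\ge0.\tag{IR}
\end{align}
The first-best cost is $h(c^*)$, so the loss under $v$ is $\E_*[h(v)]-h(c^*)$. Let $G_n^K$ be the infimum of the loss over feasible contracts with at most $K$ values. Thus $G_n^2$ corresponds to binary contracts and $G_n^\infty$ to unrestricted contracts. We write $x_n\sim x'_n$ if $x_n/x'_n\to1$.

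\medskip
\noindent{\bf Penalties.} We describe a contract by its \emph{penalty} $y:=c^*-v$. The largest possible penalty is $M:=c^*-u(\underline w)$, and $\Delta_a<M$ for all $a$. Define
\[
\psi(y):=h(c^*-y)-h(c^*)+h'(c^*)y .
\]
This is the cost of imposing penalty $y$ once the agent has been compensated for it: if (IR) binds, the loss equals $\E_*[\psi(y)]$. The marginal cost of the penalty is $\psi'(y)=h'(c^*)-h'(c^*-y)$.

\section{Analysis}

\subsection{Exact Asymptotic Losses}

Our formula for $G_n^K$ is the product of a statistical term, a preference term, and a correction for lattice signals.

\medskip
\noindent{\bf The statistical term.} Fix $a\in A^-$. Under $\mu_a$, the variable $\ell_a$ has mean $-D_a$, where $D_a={\rm KL}(\mu_a,\mu_{a^*})$. Let $\sigma_a^2>0$ be its variance and $\rho_a$ its third central moment. If $\ell_a$ is concentrated on a set $\ell_a^0+d_a\mathbb Z$, let $d_a>0$ be the largest such span. Otherwise $\ell_a$ is \emph{non-lattice} and we set $d_a=0$. With $\Phi$ and $\varphi$ the standard normal cdf and density, define
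\begin{gather*}
p_a:=\frac{\Delta_a}{M},\qquad z_a:=\Phi^{-1}(p_a),\qquad f_{a,n}:=\frac{\varphi(z_a)}{\sigma_a\sqrt n},\\
\gamma_{a,n}:=-D_an+\sigma_az_a\sqrt n+\frac{\rho_a(z_a^2-1)}{6\sigma_a^2},\qquad
\eps_{a,n}:=\frac{d_a/2}{\sinh(d_a/2)}\,f_{a,n}\,e^{\gamma_{a,n}},
\end{gather*}
where the last fraction is $1$ if $d_a=0$. Let
\[
\eps_n:=\sum_{a\in A^-}\eps_{a,n},\qquad D:=\min_{a\in A^-}D_a,\qquad \zeta:=\max_{a\in A^-:\,D_a=D}\sigma_az_a,\qquad d:=\max_{a\in A^-}d_a .
\]

\noindent{\bf The preference term.} For finite $K$, let $\mathcal G_K$ consist of the step functions obtained by dividing $[0,M]$ into at most $K-1$ intervals and replacing $\psi'$ by its average on each. Let $\mathcal G_\infty:=\{\psi'\}$. Define
\[
\Gamma(g):=M\exp\left[\frac1M\int_0^M\ln g(\tau)\,d\tau\right],\qquad \Gamma_K:=\inf_{g\in\mathcal G_K}\Gamma(g).
\]
Then $\Gamma_2=\psi(M)$. By Jensen's inequality and dominated convergence, $\Gamma_K$ decreases to $\Gamma_\infty>0$.

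\medskip
\noindent{\bf The lattice correction.} If $d_a=0$, let $B_{a,n}(s):=e^s$. If $d_a>0$, call $s$ a \emph{grid point} if $\gamma_{a,n}+s\in n\ell_a^0+d_a(\mathbb Z+\frac12)$, and let $B_{a,n}$ be the linear interpolation of $e^s$ between grid points. Define
\begin{gather*}
W_{a,n}(g):=\inf\left\{\int_0^Mg(\tau)B_{a,n}(s(\tau))\,d\tau:\ s\in L^1[0,M],\ \int_0^Ms(\tau)\,d\tau\ge0\right\},\\
\Lambda_n^K:=\frac{1}{\Gamma_K\,\eps_n}\inf_{g\in\mathcal G_K}\sum_{a\in A^-}\eps_{a,n}W_{a,n}(g).
\end{gather*}
This depends on $n$ only through the positions of the grids and the weights $\eps_{a,n}/\eps_n$. For binary contracts it is simply $\Lambda_n^2=\sum_a\eps_{a,n}B_{a,n}(0)/\eps_n$.

\begin{thm}\label{thm:main}
Under Assumptions~\ref{as:u} and~\ref{as:fin}, for every $K\in\{2,3,\dots,\infty\}$,
\[
G_n^K\sim\Lambda_n^K\,\Gamma_K\,\eps_n,\qquad\text{where }1\le\Lambda_n^K\le e^{d^2/8}.
\]
In particular, $G_n^K\sim\Gamma_K\eps_n$ if $d=0$, and in all cases
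\begin{equation}\label{eq:log}
\ln G_n^K=-Dn+\zeta\sqrt n-\tfrac12\ln n+O(1).
\end{equation}
\end{thm}

The first term in (\ref{eq:log}), for $K=2$ and $K=\infty$, is the theorem of FII. The remaining terms allow us to compare classes of contracts directly.

\medskip
\noindent{\bf The price of binary contracts.} Let
\[
R:=\frac{\Gamma_2}{\Gamma_\infty}=\frac{\frac1M\int_0^M\psi'(\tau)\,d\tau}{\exp\left[\frac1M\int_0^M\ln\psi'(\tau)\,d\tau\right]}>1 .
\]
This is the ratio of the arithmetic to the geometric mean of the marginal cost of the penalty. It depends only on $u$, $c^*$, and $\underline w$.

\begin{cor}\label{cor:price}
\begin{enumerate}
\item For each integer $k\ge0$, every limit point of $G^2_{n+k}/G_n^\infty$ lies between $Re^{-kD-d^2/8}$ and $Re^{-kD+d^2/8}$. If $d=0$, the ratio converges to $Re^{-kD}$.
\item For every $d$, $\liminf_n G_n^2/G_n^\infty>1$.
\item If $h'$ is convex, then $R\le e/2$, with equality if $h$ is quadratic.
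\end{enumerate}
\end{cor}

Thus, at large $n$, any $k>(\ln R+d^2/8)/D$ extra signals are worth more than the freedom to use arbitrary contracts. For $d=0$ this threshold is sharp. Convexity of $h'$ holds for CARA utility and for CRRA utility with coefficient at least $1/2$. In these cases, if $d=0$, a single extra signal suffices whenever $D>1-\ln2\approx0.31$.

\medskip
\noindent{\bf The role of the wage floor.} The exponent $D$ does not depend on how harshly the agent is punished, but $\zeta$ does.

\begin{cor}\label{cor:floor}
Fix $\underline w'>\underline w$. There is $\kappa>0$ such that, for all large $n$, every feasible contract whose wages are at least $\underline w'$ has loss at least $e^{\kappa\sqrt n}G_n^2$.
\end{cor}

In the binary contracts used to prove FII's theorem, the low utility payment converges to $\min_ac(a)>u(\underline w)$, so Corollary~\ref{cor:floor} applies to them. The binary contracts that attain Theorem~\ref{thm:main} instead pay approximately $\underline w$ after a failed test. An agent who makes the hardest-to-detect deviation $a$ fails with probability only about $p_a<1$.

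\begin{ex}
Take the Gaussian example of FII: $A=\{0,1\}$, $a^*=1$, $c(a)=0.8a$, $\mu_a=\mathcal N(a,1)$, and $u(w)=1-e^{-\eta w}$, with the floor set so that $u(\underline w)=-1$. Then $M=1.8$, $D=1/2$, and $\zeta=\Phi^{-1}(4/9)\approx-0.14$. Since $\psi'(\tau)$ is proportional to $\tau/(0.2+\tau)$,
\[
R=\frac{1-(\ln10)/9}{0.9\cdot10^{-1/9}}\approx1.068 .
\]
At large $n$, the best binary contract loses about $7\%$ more than the optimal contract with the same data. With one more signal, it loses about $35\%$ less.
\end{ex}

\subsection{Proof Sketch of Theorem~\ref{thm:main}}

Suppose first that there is a single deviation $a$ and that $d_a=0$. We drop the subscripts on $p$, $f$, and $\gamma$. The full proof is in Appendix~\ref{app:main}.

{\bf Step 1: A contract is a family of tests.} Up to negligible terms, the principal chooses $y\in[0,M]$ to minimize $\E_*[\psi(y)]$ subject to $\E_a[y]\ge\Delta_a$. Slice the penalty into layers:
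\begin{equation}\label{eq:layer}
\E_*[\psi(y)]=\int_0^M\psi'(\tau)\,\Prob_*[y>\tau]\,d\tau,\qquad \E_a[y]=\int_0^M\Prob_a[y>\tau]\,d\tau .
\end{equation}
Layer $\tau$ is a test that the agent fails when $y>\tau$. By (IC), these tests must catch the deviation with average probability at least $p$.

{\bf Step 2: The trade-off within a layer.} Under $a$, the log-likelihood ratio $\sum_i\ell_a(x_i)$ has $p$-quantile close to $\gamma$, and it is locally close to uniform with density $f$. A test with cutoff $\gamma+s$ therefore catches the deviation with probability about $p+sf$. It fails an obedient agent with probability about $\int_{-\infty}^{\gamma+s}fe^x\,dx=\eps_ne^s$.

{\bf Step 3: The allocation across layers.} The principal thus minimizes $\eps_n\int\psi'(\tau)e^{s(\tau)}d\tau$ subject to $\int s\ge0$. A binary contract uses one cutoff for all layers, so $s\equiv0$ and she pays the arithmetic mean of $\psi'$. An unrestricted contract equalizes $\psi'e^{s}$ across layers, and she pays the geometric mean. With $K$ wage levels she can use $K-1$ cutoffs.

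The gain from unrestricted contracts arises in a bounded window of log-likelihood ratios. This window disappears when the log-likelihood ratio is divided by $n$, which is why optimal contracts can have a binary limit (FII, Proposition~2) although $R>1$.

{\bf Many actions.} Different deviations typically generate disjoint sets of signal sequences. The corresponding problems separate up to exponentially small errors, and their losses add.

\subsection{Ranking over Monitoring Technologies}

FII rank monitoring technologies by $D$. Equation (\ref{eq:log}) immediately extends the ranking to ties.

\begin{cor}\label{cor:rank}
Fix $u$, $c$, $\underline w$, and $a^*$, and let $\mu$ and $\mu'$ have indices $(D,\zeta)$ and $(D',\zeta')$. If $D>D'$, or if $D=D'$ and $\zeta<\zeta'$, then $G_n^2(\mu)/G_n^\infty(\mu')\to0$.
\end{cor}

Unlike $D$, the index $\zeta$ depends on preferences. With two actions, $\zeta=\sigma_a\Phi^{-1}(\Delta_a/M)$. If $\Delta_a>M/2$, the principal must catch most deviations and prefers a small $\sigma_a$. If $\Delta_a<M/2$, she can rely on unusually incriminating data and prefers a large $\sigma_a$. Hence two technologies with the same $D$ and different $\sigma_a$ cannot be ranked independently of preferences.

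\section{Discussion}

\subsection{Continuous Actions}\label{sec:cont}

We now replace Assumption~\ref{as:fin} by a smooth model. We continue to impose (IC) against all actions, and we do not assume that the first-order approach is valid.

\begin{assume}\label{as:cont}
\begin{enumerate}
\item $A\subset\mathbb R^m$ is compact and convex, $a^*$ is interior, and $c$ is $C^2$ with $\nabla c(a^*)\ne0$.
\item For $a\ne a^*$, $\mu_a$ is equivalent to $\mu_{a^*}$ and differs from it.
\item The map $a\mapsto\ell_a(x)$ is $C^3$, with $\ell_{a^*}\equiv0$. Its partial derivatives of orders one to three are bounded by a function $H(x)$ with $\int e^{\lambda H}d\mu_{a^*}<\infty$ for all $\lambda>0$.
\item The Fisher information $I:=\int\dot\ell\,\dot\ell^\top d\mu_{a^*}$ is nonsingular, where $\dot\ell:=\nabla_a\ell_a|_{a=a^*}$.
\end{enumerate}
\end{assume}

Examples include Gaussian location families and smooth, identified, full-support families on a finite signal space with nonsingular $I$. Let
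\[
J:=\nabla c(a^*)^\top I^{-1}\nabla c(a^*),\qquad \Delta:=\max_{a\in A}\Delta_a\in(0,M),
\]
and write $\ln_1:=\ln$ and $\ln_{j+1}:=\ln\circ\ln_j$.

\begin{thm}\label{thm:cont}
Under Assumptions~\ref{as:u} and~\ref{as:cont},
\begin{equation}\label{eq:cinf}
G_n^\infty\sim\frac{h''(c^*)J}{2n}.
\end{equation}
If in addition $m=1$ or $\mu_{a^*}$ is atomless, then
\begin{align}
G_n^2&\sim\frac{\psi(\Delta)}{\Delta}\sqrt{\frac{J}{n\ln n}},\label{eq:c2}\\
G_n^K&\sim(\sqrt2-1)\,\frac{h''(c^*)J}{2n}\sqrt{\frac{\ln_{K-2}n}{\ln_{K-1}n}}\qquad\text{for }3\le K<\infty.\label{eq:cK}
\end{align}
\end{thm}

The additional hypothesis cannot simply be dropped. If $X$ is finite, a binary contract satisfies the agent's first-order condition only if $\nabla c(a^*)$ is parallel to one of countably many vectors. For $m\ge2$ and generic $c$, no binary contract is then feasible at any $n$.

To see the idea behind (\ref{eq:cK}), measure deviations and penalties in units of order $1/\sqrt n$, so that a deviation of size $t$ saves the agent about $t$. Deterring the cheapest action requires a penalty of order $\sqrt n$. A large penalty $V$ that is not the smallest one is affordable only if an obedient agent receives it with probability about $V^{-2}$ or less. Its cutoff is then about $2\sqrt{\ln V}$ standard deviations away. An agent who deviates by $t$ expects to pay about $V\exp[-(2\sqrt{\ln V}-t)^2/2]$, which is negligible for $t<(2-\sqrt2)\sqrt{\ln V}$. These smaller deviations must be deterred by another penalty, of size about $(2-\sqrt2)\sqrt{\ln V}$. The argument repeats until the wage levels are used up. The last penalty, $V_1$, must supply the local incentives, and it does so at a cost proportional to $V_1/\sqrt{2\ln V_1}$.

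Note also the change in the best binary contract. With finitely many actions it uses the largest penalty $M$. With a continuum it uses approximately $\Delta$, the smallest penalty that deters the cheapest action.

\subsection{Concluding Remarks}

How well a few wage levels perform depends on whether the agent can deviate by arbitrarily small amounts. If he cannot, two levels come within a constant factor of the optimal loss. If he can, every fixed number of levels misses the optimal order, although three levels miss it by less than a factor of order $\sqrt{\ln n}$.

Our results are asymptotic, hold the target action fixed, and do not come with explicit error bounds. In particular, the distinctions in (\ref{eq:cK}) between large values of $K$ appear only at enormous $n$. We have not treated FII's extensions to severe limited liability, dependent signals, or adjustable actions.

\appendix
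\section{Appendix}

\subsection{Preliminaries}

The symbols $C$ and $\kappa$ denote positive constants that do not depend on $n$ and may change from line to line. All statements are for large $n$. We write $\E[Y;F]:=\E[Y\one_F]$.

\subsubsection{Contracts and Penalties}

The function $\psi$ is $C^2$ with $\psi(0)=\psi'(0)=0$, $\psi''>0$, and $\psi''(0)=h''(c^*)$. Hence $\kappa\tau\le\psi'(\tau)\le C\tau$ on $[0,M]$, and $\psi(y)\ge\kappa\min\{y^2,|y|\}$ on its whole domain.

Let $v$ be feasible with loss $G\le1$, and let $y=c^*-v\le M$. Then $G=\E_*[\psi(y)]-h'(c^*)\E_*[y]$. Constraint (IR) says $\E_*[y]\le0$, and (IC) says $\E_a[y]-\E_*[y]\ge\Delta_a$. Therefore
\begin{equation}\label{eq:nec}
\E_*[\psi(y)]\le G,\qquad -CG\le\E_*[y]\le0,\qquad \E_a[y]\ge\Delta_a-CG .
\end{equation}
If $y$ has at most $K<\infty$ values, a $\Prob_*$-most likely value $y_0$ satisfies $\psi(y_0)\le KG$. Thus $|y_0|\le C\sqrt G$.

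Conversely, consider functions $y$ with $-o(1)\le y\le M$ whose mean $\bar y:=\E_*[y]$ is nonnegative and tends to $0$. Suppose
\begin{equation}\label{eq:suf}
\E_a[y]-\bar y\ge\Delta_a\quad\text{for all }a\in A.
\end{equation}
Then $v:=c^*+\bar y-y$ takes values in $u([\underline w,\infty))$, is feasible, and has loss $\E_*[\psi(y-\bar y)]$. If $y\ge0$, then $\psi(y-\bar y)\le\psi(y)+\psi(-\bar y)$, so the loss is at most $\E_*[\psi(y)]+C\bar y^2$.

\subsubsection{Limit Theorems}

Let $S$ be a sum of $n$ i.i.d.\ variables with mean $0$, variance $\sigma^2>0$, finite third absolute moment, and third moment $\rho$. We use three results from \citet[Chapter XVI]{Feller}.

The Berry-Esseen theorem (Section 5) implies that, for all $x\in\mathbb R$ and $l\ge0$,
\begin{equation}\label{eq:BE}
\Prob[x\le S\le x+l]\le C(1+l)/\sqrt n .
\end{equation}
Esseen's expansion (Section 4, Theorems 1 and 2) states that
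\begin{equation}\label{eq:Edge}
\Prob[S\le x\sigma\sqrt n]=\Phi(x)+\frac{\rho}{6\sigma^3\sqrt n}(1-x^2)\varphi(x)+o(n^{-1/2}).
\end{equation}
This holds uniformly in $x$ in the non-lattice case. In the lattice case it holds uniformly over those $x$ for which $x\sigma\sqrt n$ is midway between adjacent points of the lattice of $S$. Finally, if the summands have a finite moment generating function near $0$, Cram\'er's theorem on moderate deviations (Section 7) gives
\begin{equation}\label{eq:Cr}
\Prob[S>z\sigma\sqrt n]\sim\varphi(z)/z\qquad\text{when }z\to\infty\text{ and }z=o(n^{1/6}).
\end{equation}
We also use two facts from \citet{Hoeffding}. The empirical frequency of a set differs from its probability by more than a fixed amount with exponentially small probability. And a random variable $V$ confined to an interval of length $d$ satisfies $\E[e^V]\le e^{\E[V]+d^2/8}$.

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

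\subsubsection{Tests Against a Single Deviation}

Fix $a\in A^-$ and drop the subscripts $a,n$. Let $S:=\sum_i\ell_a(x_i)$, and let $\xi$ be its quantile function under $\Prob_a$. Define $\beta(q):=\int_0^qe^{\xi(r)}dr$ for $q\in[0,1]$, and $\beta(q):=0$ for $q<0$. Since $\Prob_*[F]=\E_a[e^S;F]$, every event $F$ satisfies the Neyman-Pearson bound
\begin{equation}\label{eq:NP}
\Prob_*[F]\ge\beta(\Prob_a[F]),
\end{equation}
with equality if $\{S<x\}\subseteq F\subseteq\{S\le x\}$ for some $x$.

Order $X^n$ by $S$, breaking ties lexicographically. Let $F(q)$ be the set of $x^n$ such that the sequences weakly preceding $x^n$ have $\Prob_a$-probability at most $q$. These sets are nested and attain equality in (\ref{eq:NP}). The distribution $\mu_a$ is not a point mass, so the atoms of $\Prob_a$ are exponentially small. Hence, for $q\le1$,
\begin{equation}\label{eq:tests}
\Prob_a[F(q)]\ge q-e^{-\kappa n},\qquad \Prob_*[F(q)]\le\beta(q).
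\end{equation}

Define $\hat B(s):=\beta(p+sf)/\eps_{a,n}$ for $s\le(1-p)/f$.

\begin{lem}\label{lem:NP}
For every $L$, $\sup_{s\le L}|\hat B(s)-B(s)|\to0$. Moreover, $\hat B(s)\ge\kappa e^{\kappa s}$ for $0\le s\le(1-p)/f$.
\end{lem}

\begin{proof}
Apply (\ref{eq:Edge}) to $S+D_an$ and expand around $x=z_a$. The third term of $\gamma$ cancels the skewness term, which leaves
\[
\Prob_a[S\le\gamma+s]=p+(s+o(1))f .
\]
This holds uniformly over bounded $s$, restricted to grid points if $d_a>0$. If $d_a=0$, it follows that $\xi(p+sf)=\gamma+s+o(1)$ locally uniformly. If $d_a>0$, take $s$ bounded and lying between consecutive grid points $s'$ and $s'+d_a$, at a distance from both that is bounded away from $0$. Then $\xi(p+sf)=\gamma+s'+d_a/2$. Now
\[
\hat B'(s)=\frac{\sinh(d_a/2)}{d_a/2}\,e^{\xi(p+sf)-\gamma}\quad\text{a.e.\ on }\left(-\frac pf,\frac{1-p}f\right),
\]
and at such $s$ this equals $(e^{s'+d_a}-e^{s'})/d_a=B'(s)$. In both cases, $\hat B'$ and $B'$ are monotone and locally bounded uniformly in $n$. So $\hat B'-B'\to0$ in $L^1$ on bounded intervals.

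For $q<q'$, (\ref{eq:BE}) gives $q'-q\le\Prob_a[\xi(q)\le S\le\xi(q')]\le Cf(1+\xi(q')-\xi(q))$. Since $\xi(p)=\gamma+O(1)$, we obtain
\[
\hat B'(s)\le Ce^{\kappa s}\ \text{ for }s\le0,\qquad \hat B'(s)\ge\kappa e^{\kappa s}\ \text{ for }s\ge0 .
\]
The first bound and $B(s)\le Ce^s$ make both functions uniformly small as $s\to-\infty$, which proves the first claim. The second bound and $\hat B(0)\ge1-o(1)$ prove the second.
\end{proof}

\subsubsection{The Limit Problem}

The function $B=B_{a,n}$ is increasing and convex. At each $s$ it is the expectation of $e^V$ for a variable $V$ with mean $s$ and range at most $d$. Also $B'(s)\le e^{s+d}$. Hence
\begin{equation}\label{eq:B}
e^s\le B(s)\le e^{s+d^2/8},\qquad B(s+\eta)\le e^{C\eta}B(s)\ \text{ for }\eta\ge0 .
\end{equation}
Every $g\in\mathcal G_K$ is nondecreasing, with $g(\tau)\ge\kappa\tau$ and $\int g=\psi(M)$. By Jensen's inequality, $\int ge^s\ge\Gamma(g)$ whenever $\int s\ge0$, with equality at $s=\ln(\Gamma(g)/(Mg))$. Thus
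\[
\Gamma(g)\le W_{a,n}(g)\le e^{d^2/8}\Gamma(g),
\]
which gives the stated bounds on $\Lambda_n^K$.

Let $A^0:=\{a\in A^-:D_a=D,\ \sigma_az_a=\zeta\}$. Then $\eps_{a,n}\ge\kappa\eps_n$ for $a\in A^0$, and $\eps_{a,n}=o(\eps_n)$ for other $a$. It remains to prove that $G_n^K=\mathcal W_n+o(\eps_n)$, where
\[
\mathcal W_n:=\inf_{g\in\mathcal G_K}\sum_{a\in A^0}\eps_{a,n}W_{a,n}(g).
\]
Equation (\ref{eq:log}) then follows from the definition of $\eps_{a,n}$.

We need one truncation bound. By H\"older's inequality, $\int(s^+)^{3/2}\le(\int\tau(s^+)^6)^{1/4}(\int\tau^{-1/3})^{3/4}$. Hence, for $L>0$,
\begin{equation}\label{eq:trunc}
\int_0^M\tau\,(s^+(\tau))^6\,d\tau=O(1)\quad\Longrightarrow\quad\int_0^Ms^+=O(1)\ \text{ and }\ \int_0^M(s-L)^+\le CL^{-1/2}.
\end{equation}

\subsubsection{Upper Bound on the Loss}

Fix $\delta\in(0,1)$. For each $n$, choose $g\in\mathcal G_K$ and functions $s_a$, $a\in A^0$, with $\int s_a\ge0$ and
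\[
\sum_{a\in A^0}\eps_{a,n}\int gB_{a,n}(s_a)\le\mathcal W_n+\delta\eps_n .
\]
Then $\int\tau e^{s_a}=O(1)$. By (\ref{eq:trunc}), there is $L$, independent of $n$, with $\int(s_a-L)^+\le\delta M$. Modify each $s_a$ in three steps.
\begin{enumerate}
\item Replace it by $\min\{s_a,L\}+2\delta$. Then $\int s_a\ge\delta M$, and by (\ref{eq:B}) the objective rises by a factor of at most $e^{C\delta}$.
\item Take its nonincreasing rearrangement. This does not raise the objective, because $g$ is nondecreasing.
\item If $K<\infty$, average it over each interval that defines $g$. This does not raise the objective, because $B_{a,n}$ is convex.
\end{enumerate}
For $a\in A^-\setminus A^0$, let $s_a\equiv1$.

Let $y_a(x^n)$ be the length of the set $\{\tau\in[0,M]:x^n\in F_a(p_a+s_a(\tau)f_{a,n})\}$, and let $y:=\max_{a\in A^-}y_a$. This set is an initial segment of $[0,M]$. If $K<\infty$, its length is an endpoint of one of the intervals defining $g$, so $y$ has at most $K$ values. By (\ref{eq:tests}) and Lemma~\ref{lem:NP},
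\[
\E_a[y]\ge\Delta_a+\delta Mf_{a,n}-Me^{-\kappa n}\quad(a\in A^-),\qquad \bar y=O(\eps_n).
\]
Since $\eps_n$ is exponentially small, (\ref{eq:suf}) holds for $a\in A^-$. It holds for the costlier actions because $y\ge0$ and $\bar y\to0$. Finally, $\psi(y)\le\sum_a\psi(y_a)$. So (\ref{eq:layer}), (\ref{eq:tests}), and Lemma~\ref{lem:NP} give
\[
G_n^K\le\sum_{a\in A^-}\eps_{a,n}\int g\hat B_{a,n}(s_a)+C\bar y^2\le e^{C\delta}(\mathcal W_n+\delta\eps_n)+o(\eps_n).
\]
Here we replaced $\psi'$ by $g$, which is allowed because for finite $K$ each $s_a$ is constant on the intervals defining $g$. As $\delta$ is arbitrary, $G_n^K\le\mathcal W_n+o(\eps_n)$.

\subsubsection{Lower Bound on the Loss}

By the upper bound, it suffices to consider feasible contracts with at most $K$ values and loss $G=O(\eps_n)$. If $K=\infty$, replace the penalty $y$ by $y^+$. If $K<\infty$, replace it by $y\one\{y>|y_0|\}$, which has at most $K-1$ nonzero values. Neither change raises $\psi(y)$, and neither lowers $y$ by more than $C\sqrt G$. By (\ref{eq:nec}), we now have
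\[
0\le y\le M,\qquad \E_*[\psi(y)]\le G,\qquad \E_a[y]\ge\Delta_a-o(n^{-1/2}).
\]

For each pair of actions, pick a subset of $X$ to which they assign different probabilities. Let $T_a$ be the event that the empirical frequencies of all these subsets are close to their $\mu_a$-probabilities. For a small enough fixed tolerance, the events $T_a$ are disjoint and $\Prob_a[T_a]\ge1-e^{-\kappa n}$. For $a\in A^0$, define $s_a$ by
\[
\Prob_a[\{y>\tau\}\cap T_a]=p_a+s_a(\tau)f_{a,n}.
\]
By (\ref{eq:layer}), (\ref{eq:NP}), and disjointness,
\begin{equation}\label{eq:low}
\int s_a\ge-o(1),\qquad \E_*[\psi(y)]\ge\sum_{a\in A^0}\eps_{a,n}\int\psi'\hat B_{a,n}(s_a).
\end{equation}
Each integral in the sum is therefore $O(1)$. By the second part of Lemma~\ref{lem:NP}, (\ref{eq:trunc}) applies to $s_a$.

Suppose $K<\infty$, and let $\bar\tau:=\max y$. On $[\bar\tau,M]$ we have $s_a=-p_a/f_{a,n}$, so $(M-\bar\tau)p_a/f_{a,n}\le\int s_a^++o(1)=O(1)$. Thus $\bar\tau\to M$. Replace the value $\bar\tau$ of $y$ by $M$, and redefine $s_a$ accordingly. This multiplies $\E_*[\psi(y)]$ by $1+o(1)$, and (\ref{eq:low}) and (\ref{eq:trunc}) continue to apply. The values of $y$ now divide $[0,M]$ into at most $K-1$ intervals, on each of which every $s_a$ is constant. So we may replace $\psi'$ in (\ref{eq:low}) by the corresponding $g\in\mathcal G_K$. If $K=\infty$, let $g=\psi'$.

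Fix $L>0$. By (\ref{eq:trunc}) and (\ref{eq:low}), the function $\min\{s_a,L\}+CL^{-1/2}$ has nonnegative integral. Lemma~\ref{lem:NP} and (\ref{eq:B}) then give
\[
\int g\hat B_{a,n}(s_a)\ge\int gB_{a,n}(\min\{s_a,L\})-o(1)\ge e^{-CL^{-1/2}}W_{a,n}(g)-o(1).
\]
Hence $G\ge e^{-CL^{-1/2}}\mathcal W_n-o(\eps_n)$. Letting $L\to\infty$ completes the proof. \qed

\subsection{Proofs of Corollaries~\ref{cor:price} and~\ref{cor:floor}}

\noindent{\bf Corollary~\ref{cor:price}.} Part 1 follows from Theorem~\ref{thm:main} and $\eps_{n+k}/\eps_n\to e^{-kD}$.

For part 2, convexity of $B_{a,n}$ gives $W_{a,n}(g)=\psi(M)B_{a,n}(0)$ for the constant function $g\in\mathcal G_2$. Take $s=1$ on $[0,\eta]$ and $s=-\eta/(M-\eta)$ elsewhere. For small $\eta$, uniformly in $n$,
\[
W_{a,n}(\psi')\le\psi(\eta)B_{a,n}(1)+\psi(M)B_{a,n}(-\eta/M)\le\psi(M)B_{a,n}(0)+C\eta^2-\kappa\eta .
\]
Fixing a small $\eta$ proves the claim.

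Part 3 is a classical inequality for concave functions \citep{Favard}; we include the argument. If $h'$ is convex, then $\psi'$ is concave with $\psi'(0)=0$. Choose $\lambda$ with $\int_0^M\lambda\tau\,d\tau=\int_0^M\psi'$. There is $\tau_0>0$ such that $\lambda\tau-\psi'(\tau)$ is nonpositive below $\tau_0$ and nonnegative above it. Since $\psi'$ is increasing,
\[
\ln\frac{\lambda\tau}{\psi'(\tau)}\le\frac{\lambda\tau-\psi'(\tau)}{\psi'(\tau)}\le\frac{\lambda\tau-\psi'(\tau)}{\psi'(\tau_0)} .
\]
Integrating shows that the geometric mean of $\psi'$ is at least $\lambda M/e$. Its arithmetic mean is $\lambda M/2$. Equality holds if $\psi'$ is linear. \qed

\medskip
\noindent{\bf Corollary~\ref{cor:floor}.} Lowering $\underline w'$ if necessary, we may assume that Assumption~\ref{as:u} holds with floor $\underline w'$. Raising the floor from $\underline w$ to $\underline w'$ leaves $D$ unchanged and strictly raises every $z_a$, and hence $\zeta$. Apply (\ref{eq:log}) to both floors. \qed

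\subsection{Proof of Theorem~\ref{thm:cont}}

\subsubsection{Local Coordinates}

After an affine change of coordinates, $a^*=0$, $I={\rm Id}$, and $\nabla c(0)=-\sqrt J\nu_1$, where $\nu_1:=(1,0,\dots,0)$. Write $a=t/\sqrt n$. From now on, $\Prob_t$ and $\E_t$ refer to this action, and $L_t:=d\Prob_t/d\Prob_0$. Let
\[
N:=\sqrt{n/J},\qquad Y:=Ny,\qquad Z:=\nabla_tL_t|_{t=0}=-\frac1{\sqrt n}\sum_i\dot\ell(x_i).
\]
Under $\Prob_0$, $Z$ has mean $0$, identity covariance, and moments of each order bounded in $n$. Constraint (IC) becomes
\begin{equation}\label{eq:ICt}
\E_t[Y]-\E_0[Y]\ge\Delta_n(t):=N\Delta_{t/\sqrt n}.
\end{equation}
Here $\Delta_n(t)=\nu_1\cdot t+O(|t|^2/\sqrt n)$ and $\Delta_n(t)\le N\Delta$. For bounded $Y$, (\ref{eq:ICt}) implies the first-order condition
\begin{equation}\label{eq:FOC}
\E_0[YZ]=\nu_1 .
\end{equation}

\begin{lem}\label{lem:local}
\begin{enumerate}
\item For fixed $\lambda>1$, $\ln\E_0[L_t^\lambda]=\frac{\lambda(\lambda-1)}2|t|^2(1+o(1))$, uniformly over $|t|\le n^{1/4}$.
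\item There is an event $T$ with $\Prob_0[T]\le e^{-\kappa n}$ such that $\Prob_t[T\cup\{|Z|\ge0.9|t|\}]\ge1-C/|t|^2$ for all $t\ne0$ with $t/\sqrt n\in A$.
\item Let $p:=\Prob_0[F]\ge n^{-2}$ and $\bar Z_F:=\E_0[Z\mid F]$. Uniformly over such $F$ and over $|t|\le n^{1/4}$,
\[
|\bar Z_F|\le(1+o(1))\sqrt{2\ln(1/p)},\qquad \Prob_t[F]\ge p\exp\left[t\cdot\bar Z_F-\left(\tfrac12+o(1)\right)|t|^2\right].
\]
\end{enumerate}
\end{lem}

\begin{proof}
The envelope $H$ justifies differentiation under the integral. Differentiating $\int e^{-\ell_a}d\mu_0=1$ shows that $\dot\ell$ has mean $0$ and that the Hessian $\ddot\ell$ of $\ell_a$ at $a=0$ has mean ${\rm Id}$. Hence $\int e^{-\lambda\ell_a}d\mu_0=1+\frac{\lambda(\lambda-1)}2|a|^2+O(|a|^3)$, which gives part 1.

For part 2, let $\chi(a)$ be the mean of $-\dot\ell$ under $\mu_a$, and $\omega(a)$ the trace of its covariance matrix. Both are $C^2$, $\chi(0)=0$, the derivative of $\chi$ at $0$ is ${\rm Id}$, and
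\begin{equation}\label{eq:mom}
\E_t[Z]=\sqrt n\,\chi(t/\sqrt n),\qquad \E_t[|Z|^2]=|\E_t[Z]|^2+\omega(t/\sqrt n).
\end{equation}
Choose $\delta>0$ such that $|\chi(a)|\ge0.95|a|$ for $|a|\le\delta$. Chebyshev's inequality gives the claim for $|t|\le\delta\sqrt n$. By continuity of $a\mapsto\mu_a$ and compactness, there are finitely many sets $X_j\subseteq X$ and $\kappa'>0$ such that each $a\in A$ with $|a|\ge\delta$ has $\mu_a(X_j)\ge\mu_0(X_j)+2\kappa'$ for some $j$. Let $T$ be the event that some $X_j$ has empirical frequency above $\mu_0(X_j)+\kappa'$. Then $\Prob_0[T]\le e^{-\kappa n}$, and $\Prob_t[T]\ge1-e^{-\kappa n}$ for $|t|\ge\delta\sqrt n$.

For part 3, let $s:=\sqrt{2\ln(1/p)}$ and let $\nu$ be a unit vector. By Jensen's inequality,
\[
p\,e^{s\nu\cdot\bar Z_F}\le\E_0[e^{s\nu\cdot Z}]=\exp[s^2/2+O(s^3/\sqrt n)],
\]
which gives the first bound. Jensen's inequality also gives $\Prob_t[F]\ge p\exp(\E_0[\ln L_t\mid F])$, and
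\[
\ln L_t=t\cdot Z-\frac12t^\top\Big(\frac1n\sum_i\ddot\ell(x_i)\Big)t+O\Big(\frac{|t|^3}{\sqrt n}\cdot\frac1n\sum_iH(x_i)\Big).
\]
Both sample averages are within $O(n^{-1/2})$ of their means in $L^6(\Prob_0)$. By H\"older's inequality, their conditional expectations given $F$ are within $O(p^{-1/6}n^{-1/2})=o(1)$ of these means. This gives the second bound.
\end{proof}

\subsubsection{Unrestricted Contracts}

\noindent{\bf Lower bound.} We adapt the inequality of \citet{CR}. Consider feasible contracts with loss $G=O(1/n)$. Fix small $\eta,s>0$, let $t=s\nu_1$, and let $\tilde y$ be $y$ truncated to $[-\eta,\eta]$. By (\ref{eq:nec}), $\E_0[|y|;|y|>\eta]=O(1/n)$. Hence $\E_0[\tilde y]\le O(1/n)$. By H\"older's inequality and Lemma~\ref{lem:local}.1, also $\Prob_t[y>\eta]=O(n^{-3/4})$, so $\E_t[\tilde y]\ge\E_t[y]-O(n^{-3/4})$. Using (\ref{eq:nec}) and the Cauchy-Schwarz inequality,
\[
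s-o(1)\le N\,\E_0[\tilde y(L_t-1)]\le N\sqrt{\E_0[\tilde y^2]}\,\sqrt{e^{s^2}-1+o(1)} .
\]
Since $G\ge\E_0[\psi(\tilde y)]$, we get $\liminf N^2G\ge\frac12\min_{[-\eta,\eta]}\psi''\cdot s^2/(e^{s^2}-1)$. Let $\eta,s\to0$.

\medskip
\noindent{\bf Upper bound.} Fix $\eta>0$, and let $\Omega:=\{|Z|\le n^{1/8}\}\setminus T$. By (\ref{eq:Cr}), $\Prob_0[\Omega^c]\le\exp(-\kappa n^{1/4})$. Define
\[
Y^\circ:=\alpha\cdot Z+\eta|Z|^2,\qquad Y:=Y^\circ\one_\Omega+NM\one_{\Omega^c}.
\]
We have $\E_0[YZ]=({\rm Id}+o(1))\alpha+o(1)$, so some $\alpha=\nu_1+o(1)$ satisfies (\ref{eq:FOC}). Then $-C\le Y\le NM$, $\E_0[Y]\to\eta m$, and ${\rm Var}_0[Y]\to1+2m\eta^2$.

Consider $|t|\le n^{1/10}$. By (\ref{eq:mom}), the Hessian of $t\mapsto\E_t[Y^\circ]-\Delta_n(t)$ is $2\eta\,{\rm Id}+o(1)$. The Hessian of $t\mapsto\E_t[Y-Y^\circ]$ is $\E_0[(Y-Y^\circ)\nabla^2L_t]$, and $|\nabla^2L_t|\le CL_t(1+\sum_iH(x_i))^2$. By H\"older's inequality and Lemma~\ref{lem:local}.1, its norm is at most
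\[
n^C\,\Prob_0[\Omega^c]^{1/4}\,\E_0[L_t^2]^{1/2}\le n^C\exp(-\kappa n^{1/4}+n^{1/5})\to0 .
\]
So $\E_t[Y]-\Delta_n(t)$ is convex on this ball, with zero gradient at $0$. This proves (\ref{eq:ICt}) there.

For $|t|>n^{1/10}$, Lemma~\ref{lem:local}.2 shows that $Y\ge\min\{NM,\eta|t|^2/2\}$ with $\Prob_t$-probability $1-o(1)$. Since $\Delta_n(t)\le\min\{N\Delta,C|t|\}$ and $\Delta<M$, (\ref{eq:ICt}) holds again.

Thus $y=Y/N$ satisfies (\ref{eq:suf}). On $\Omega$, $y\to0$ uniformly, so the loss is $(1+2m\eta^2+o(1))h''(c^*)/(2N^2)$. Letting $\eta\to0$ proves (\ref{eq:cinf}).

\subsubsection{Lower Bound with Finitely Many Wage Levels}

Fix $K<\infty$. Let $\bar G_n$ be the right side of (\ref{eq:c2}) or (\ref{eq:cK}), and let $Q:=N^2\bar G_n\to\infty$. Consider feasible contracts with at most $K$ values and loss $G\le2\bar G_n$. Since $N\bar G_n\to0$, (\ref{eq:nec}) gives
\begin{equation}\label{eq:Q}
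\E_t[Y]\ge\Delta_n(t)-o(1),\qquad \Prob_0[Y=V]\le CQ/V^2\ \text{ for }V>0 .
\end{equation}
The most likely value $Y_0:=Ny_0$ is $O(\sqrt Q)$.

\begin{lem}\label{lem:descent}
Let $V=V_n>1$ be a value of $Y$ with $\ln Q=o(\ln V)$. Then $Y$ has a value that is less than $V$ and at least $(2-\sqrt2-o(1))\sqrt{\ln V}$.
\end{lem}

\begin{proof}
Fix $\theta\in(0,2-\sqrt2)$, and let $t:=\theta\sqrt{\ln V}\,\nu_1$ and $\lambda:=2+\sqrt2$. Note that $V\le NM$, so $|t|=O(\sqrt{\ln n})$. For any value $V'\ge V$, H\"older's inequality, Lemma~\ref{lem:local}.1, and (\ref{eq:Q}) give
\[
V'\,\Prob_t[Y=V']\le V'\left(\frac{CQ}{V'^2}\right)^{1-1/\lambda}\E_0[L_t^\lambda]^{1/\lambda}\le V^{-(1-2/\lambda)+(\lambda-1)\theta^2/2+o(1)} .
\]
We have $1-2/\lambda=\sqrt2-1=(\lambda-1)(2-\sqrt2)^2/2$, so the right side tends to $0$. By (\ref{eq:Q}), $\E_t[Y;Y<V]\ge(1-o(1))\theta\sqrt{\ln V}$. As $\theta$ is arbitrary, the claim follows.
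\end{proof}

Applying (\ref{eq:Q}) to the cheapest action, the largest value of $Y$ satisfies $V_{K-1}\ge N(\Delta-o(1))$. If $K\ge3$, then $\ln Q=O(\ln_{K-1}n)$. We may therefore apply Lemma~\ref{lem:descent} $K-2$ times, and obtain values $V_{K-1}>\dots>V_1$ with
\begin{equation}\label{eq:V}
V_{K-1-j}\ge(\sqrt2-1-o(1))\sqrt{\ln_jn},\qquad j=1,\dots,K-2 .
\end{equation}
For every $K\ge2$ we have $\sqrt Q=o(V_1)$, so $Y_0=o(V_1)$. Hence the values of $Y$ are exactly $Y_0<V_1<\dots<V_{K-1}$.

Let $Z_1:=\nu_1\cdot Z$. By (\ref{eq:FOC}), $1=\sum_{j\ge1}(V_j-Y_0)\E_0[Z_1;Y=V_j]$. For $j\ge2$, H\"older's inequality and (\ref{eq:Q}) bound the $j$th term by $CQ^{3/4}V_j^{-1/2}$, which tends to $0$ because $\ln Q=o(\ln V_j)$. Thus
\[
V_1\,\E_0[Z_1;Y=V_1]\to1 .
\]
Let $p:=\Prob_0[Y=V_1]$. The Cauchy-Schwarz inequality gives $p\ge1/(2V_1^2)\ge n^{-2}$. So Lemma~\ref{lem:local}.3 applies, and $V_1p\sqrt{2\ln(1/p)}\ge1-o(1)$. These two bounds imply $p\ge\kappa/(V_1\sqrt{\ln V_1})$, and hence $\ln(1/p)\le(1+o(1))\ln V_1$. We conclude that
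\[
G\ge p\,\psi(V_1/N)\ge(1-o(1))\frac{\psi(V_1/N)}{V_1\sqrt{2\ln V_1}} .
\]
If $K=2$, then $2\ln V_1\sim\ln n$ and $V_1/N\ge\Delta-o(1)$. Since $\psi(y)/y$ is increasing, $G\ge(1-o(1))\bar G_n$. If $K\ge3$, the last display and $G\le2\bar G_n$ force $V_1/N\to0$. So
\[
G\ge(1-o(1))\frac{h''(c^*)}{2N^2}\cdot\frac{V_1}{\sqrt{2\ln V_1}},
\]
and (\ref{eq:V}) with $j=K-2$ again gives $G\ge(1-o(1))\bar G_n$.

\subsubsection{Upper Bound with Finitely Many Wage Levels}

Fix $\theta\in(2-\sqrt2,1)$. Take $\eta\in(0,0.1)$ so small that $(1+\eta)\Delta<M$ and
\begin{equation}\label{eq:theta}
-1+2(1-\eta)x-x^2/2>0\quad\text{for all }x\in[\theta,3].
\end{equation}
This is possible because for $\eta=0$ the roots are $2\pm\sqrt2$. Let $\mathcal U$ be a finite set of unit vectors with $\nu_1\in\mathcal U=-\mathcal U$ such that
\[
\|x\|:=\max_{\nu\in\mathcal U}\nu\cdot x\ge(1-\eta)|x|\quad\text{for all }x\in\mathbb R^m.
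\]
By (\ref{eq:Cr}) and Lemma~\ref{lem:local}.3, we have the following fact. Suppose $z\to\infty$, $z\le1.5\sqrt{\ln n}$, and $\nu\in\mathcal U$. If $F\subseteq\{\nu\cdot Z>z\}$ has $\Prob_0[F]\ge\kappa\varphi(z)/z$, then $\nu\cdot\bar Z_F\ge z$ and $|\bar Z_F|\le(1+o(1))z$. Hence
\begin{equation}\label{eq:cap}
\bar Z_F=z(\nu+o(1)).
\end{equation}

\noindent{\bf Construction.} We take $Y:=\sum_{j=1}^{K-1}b_j\one_{F_j}$ with $F_1\supseteq\dots\supseteq F_{K-1}$, so that $Y$ has at most $K$ values. Set
\[
b_{K-1}:=(1+\eta)N\Delta,\qquad b_j:=(1+\eta)\theta\sqrt{\ln b_{j+1}}\quad(1\le j\le K-2).
\]
For $j\ge2$, let $z_j:=2\sqrt{\ln b_j}$ and $F_j:=T\cup\{\|Z\|>z_j\}$. By (\ref{eq:Cr}), $b_j^2\Prob_0[F_j]\to0$. By H\"older's inequality, $b_j\E_0[Z;F_j]\to0$.

To construct $F_1$, define $z_1>0$ by $\varphi(z_1)=2/b_1$, and let $\bar F:=T\cup\{\|Z\|>1.2z_1\}$. Then $\bar F\supseteq F_2$ if $K\ge3$. Also $\Prob_0[\bar F]=O(b_1^{-1.44})$, so $b_1\E_0[Z;\bar F]\to0$ by H\"older's inequality. For $\nu\in\mathcal U$, let $C_\nu$ be the part of $\{\nu\cdot Z>z_1\}$ that lies outside $\bar F$ and outside $\{\nu'\cdot Z>z_1\}$ for all other $\nu'\in\mathcal U$. The intersection of two such half-spaces is contained in $\{(\nu+\nu')\cdot Z>2z_1\}$, and $|\nu+\nu'|<2$. So (\ref{eq:Cr}) and (\ref{eq:cap}) give
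\[
\Prob_0[C_\nu]\sim\frac2{b_1z_1},\qquad b_1\E_0[Z;C_\nu]\to2\nu .
\]
Let $w_\nu:=\eta/|\mathcal U|+\frac12\one\{\nu=\nu_1\}$, so that $\sum_\nu2w_\nu\nu=\nu_1$. We set
\[
F_1:=\bar F\cup\bigcup_{\nu\in\mathcal U}E_\nu,\qquad\text{where }E_\nu\subseteq C_\nu\text{ and }\Prob_0[E_\nu]\sim w_\nu\Prob_0[C_\nu].
\]
We arrange for (\ref{eq:FOC}) to hold exactly, as follows.
\begin{itemize}
\item Suppose $\mu_{a^*}$ is atomless. Since $\mathcal U$ spans $\mathbb R^m$, there are weights $w'_\nu=w_\nu+o(1)$ such that (\ref{eq:FOC}) holds when $\one_{E_\nu}$ is replaced by $w'_\nu\one_{C_\nu}$. By Lyapunov's theorem, an atomless finite-dimensional vector measure has convex range \citep[Theorem 5.5]{Rudin}. So we can choose $E_\nu$ with $\Prob_0[E_\nu]=w'_\nu\Prob_0[C_\nu]$ and $\E_0[Z;E_\nu]=w'_\nu\E_0[Z;C_\nu]$.
\item Suppose $m=1$. The atoms of $\Prob_0$ are exponentially small, so sets $E_\nu$ of the required probabilities exist. By (\ref{eq:cap}), $b_1\E_0[Z;F_1]\to1$. Holding the sets fixed, multiply $b_1$ by the factor $1+o(1)$ that makes (\ref{eq:FOC}) hold.
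\end{itemize}
In both cases, $\Prob_0[F_1]\sim(1+2\eta)/(b_1z_1)$, $\E_0[Y]\to0$, and $0\le Y\le NM$.

\medskip
\noindent{\bf Small deviations.} Let $|t|\le1.5z_1$, and define the additive set function
\[
\Xi(F):=\Prob_t[F]-\Prob_0[F]-t\cdot\E_0[Z;F].
\]
If $\Prob_0[F]\ge n^{-2}$, Lemma~\ref{lem:local}.3 gives
\[
\Xi(F)\ge\Prob_0[F]\left(e^{\,t\cdot\bar Z_F-0.55|t|^2}-1-t\cdot\bar Z_F\right)\ge-\Prob_0[F]\,|t|^2 .
\]
Choose $\nu\in\mathcal U$ with $\nu\cdot t=\|t\|$. By (\ref{eq:cap}), $t\cdot\bar Z_{E_\nu}\ge0.9|t|z_1$, so for $F=E_\nu$ the exponent above is at least $0.07|t|z_1$. Using $e^x\ge1+x+x^2/2$ for $x\ge0$, we get
\[
b_1\Xi(E_\nu)\ge\kappa\,b_1\Prob_0[E_\nu]\,z_1^2|t|^2\ge\kappa z_1|t|^2 .
\]
The sets $F_1\setminus E_\nu$ and $F_j$, $j\ge2$, all have probability at least $n^{-2}$. Hence, by (\ref{eq:FOC}),
\[
\E_t[Y]-\E_0[Y]-\nu_1\cdot t=\sum_jb_j\Xi(F_j)\ge(\kappa z_1-\E_0[Y])|t|^2\ge|t|^2 .
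\]
This implies (\ref{eq:ICt}).

\medskip
\noindent{\bf Large deviations.} Let $r_1:=1.5z_1$, $r_j:=\theta\sqrt{\ln b_j}$ for $2\le j\le K-1$, and $r_K:=\infty$. Suppose $r_j\le|t|<r_{j+1}$. Since $\E_0[Y]\to0$, it suffices to show that $b_j\Prob_t[F_j]\ge\Delta_n(t)+1$.

First let $|t|\ge1.5z_j$. Then $|Z|\ge0.9|t|$ implies $\|Z\|>1.2z_j$, so $\Prob_t[F_j]=1-o(1)$ by Lemma~\ref{lem:local}.2. The claim follows because $\Delta_n(t)\le(1+o(1))b_j/(1+\eta)$. For $j=K-1$ this is the bound $\Delta_n\le N\Delta$, and for smaller $j$ it follows from $|t|<r_{j+1}$.

Otherwise $j\ge2$ and $|t|=x\sqrt{\ln b_j}$ with $x\in[\theta,3]$. Apply Lemma~\ref{lem:local}.3 and (\ref{eq:cap}) to $\{\nu\cdot Z>z_j\}\subseteq F_j$, where $\nu\cdot t=\|t\|$. By (\ref{eq:theta}),
\[
b_j\Prob_t[F_j]\ge b_j^{-1+2(1-\eta)x-x^2/2-o(1)}\ge b_j^{\kappa}.
\]
This exceeds $\Delta_n(t)+1=O(\sqrt{\ln b_j})$.

\medskip
\noindent{\bf The loss.} We have shown that $y=Y/N$ satisfies (\ref{eq:suf}). Since $\E_0[Y]\to0$ and $b_j^2\Prob_0[F_j]\to0$ for $j\ge2$,
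\[
G_n^K\le\Prob_0[F_1]\,\psi(b_1/N)+o(N^{-2})=(1+2\eta+o(1))\frac{\psi(b_1/N)}{b_1\sqrt{2\ln b_1}} .
\]
If $K=2$, then $b_1\sim(1+\eta)N\Delta$ and $2\ln b_1\sim\ln n$. If $K\ge3$, then $b_1\sim(1+\eta)(\theta/\sqrt2)\sqrt{\ln_{K-2}n}$ and $2\ln b_1\sim\ln_{K-1}n$. Letting $\eta\to0$ and then $\theta\to2-\sqrt2$ gives $G_n^K\le(1+o(1))\bar G_n$. This proves (\ref{eq:c2}) and (\ref{eq:cK}). \qed

\begin{thebibliography}{99}\small

\bibitem[Bulow and Klemperer(1996)]{BK} Bulow, J., and P. Klemperer (1996): ``Auctions Versus Negotiations,'' \emph{American Economic Review}, 86, 180--194.

\bibitem[Chapman and Robbins(1951)]{CR} Chapman, D. G., and H. Robbins (1951): ``Minimum Variance Estimation Without Regularity Assumptions,'' \emph{Annals of Mathematical Statistics}, 22, 581--586.

\bibitem[Favard(1933)]{Favard} Favard, J. (1933): ``Sur les valeurs moyennes,'' \emph{Bulletin des Sciences Math\'ematiques}, 57, 54--64.

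\bibitem[Feller(1971)]{Feller} Feller, W. (1971): \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley.

\bibitem[Frick, Iijima, and Ishii(2023)]{FII} Frick, M., R. Iijima, and Y. Ishii (2023): ``Monitoring with Rich Data,'' arXiv:2312.16789.

\bibitem[Georgiadis and Szentes(2020)]{GS} Georgiadis, G., and B. Szentes (2020): ``Optimal Monitoring Design,'' \emph{Econometrica}, 88, 2075--2107.

\bibitem[Hayashi(2018)]{Hayashi} Hayashi, M. (2018): ``Semi-Finite Length Analysis for Information Theoretic Tasks,'' arXiv:1811.00262.

\bibitem[Herweg, M\"uller, and Weinschenk(2010)]{HMW} Herweg, F., D. M\"uller, and P. Weinschenk (2010): ``Binary Payment Schemes: Moral Hazard and Loss Aversion,'' \emph{American Economic Review}, 100, 2451--2477.

\bibitem[Hoeffding(1963)]{Hoeffding} Hoeffding, W. (1963): ``Probability Inequalities for Sums of Bounded Random Variables,'' \emph{Journal of the American Statistical Association}, 58, 13--30.

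\bibitem[Holmstr\"om(1979)]{Holmstrom} Holmstr\"om, B. (1979): ``Moral Hazard and Observability,'' \emph{Bell Journal of Economics}, 10, 74--91.

\bibitem[Li and Yang(2020)]{LY} Li, A., and M. Yang (2020): ``Optimal Incentive Contract with Endogenous Monitoring Technology,'' \emph{Theoretical Economics}, 15, 1135--1173.

\bibitem[Liu, Wang, Ma, and Li(2025)]{Liu} Liu, S., H. Wang, Z. Ma, and X. Li (2025): ``How Humans Help LLMs: Assessing and Incentivizing Human Preference Annotators,'' arXiv:2502.06387.

\bibitem[Mirrlees(1999)]{Mirrlees} Mirrlees, J. A. (1999): ``The Theory of Moral Hazard and Unobservable Behaviour: Part I,'' \emph{Review of Economic Studies}, 66, 3--21.

\bibitem[Moulin(2017)]{Moulin} Moulin, P. (2017): ``The Log-Volume of Optimal Codes for Memoryless Channels, Asymptotically Within a Few Nats,'' \emph{IEEE Transactions on Information Theory}, 63, 2278--2313.

\bibitem[Rudin(1991)]{Rudin} Rudin, W. (1991): \emph{Functional Analysis}, 2nd ed., McGraw-Hill.

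\bibitem[Strassen(1962)]{Strassen} Strassen, V. (1962): ``Asymptotische Absch\"atzungen in Shannons Informationstheorie,'' in \emph{Transactions of the Third Prague Conference on Information Theory}, 689--723.

\end{thebibliography}

\end{document}
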